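\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\Af}{\mathbf A}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\Mod}{\mathcal M}
\newcommand{\Nahm}{\mathcal N}
\newcommand{\dd}{\mathfrak d}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assn}{Condition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\title[Nahm transform and isomorphisms of moduli spaces]
{Algebraic Nahm Transform and the isomorphisms between moduli spaces
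of parabolic Higgs bundles on $\PP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the algebraic Nahm transform to stable parabolic Higgs bundles on
$\PP^1$ with arbitrary singularities, and we prove a converse. If the general
spectral curves are irreducible, of genus at least $3$ and of Clifford index
other than $1$, then every isomorphism between the moduli spaces, as bare
algebraic varieties, is composed of Nahm transforms and elementary operations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Higgs bundle on the affine line is a sheaf on the plane, and the Nahm
transform reads this sheaf along the other coordinate axis. The rank and the
poles change in the process, but the moduli space does not. Aker and Szab\'o
\cite{AS} made this algebraic. Under an admissibility condition on the weights,
they showed that the transform is involutive up to sign and preserves stability
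in degree zero. It therefore identifies moduli spaces of Higgs bundles with
simple poles at finite points, a double pole at infinity and semisimple polar
parts. Szab\'o later treated the metric in detail \cite{Sz1} and extended the
transform to non-semisimple residues \cite{Sz2}.

Combining the transform with M\"obius transformations and rank one twists gives
many descriptions of one moduli space. Dou\c{c}ot \cite{Do} organizes the
classification of genus zero non-abelian Hodge spaces around these operations.
The question addressed here is whether they account for \emph{all} the
isomorphisms.

We first remove the admissibility and semisimplicity conditions and the
restriction on the poles. Our main result is then that the answer is yes, under
the hypothesis stated in the abstract. The isomorphism is not assumed to respect
the symplectic form, the metric or the Hitchin map. The hypothesis holds, for
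instance, whenever the general spectral curves are irreducible, the rank $r$ is
not $3$ and the dimension exceeds $4r-4$.

The Torelli theorems for Higgs moduli spaces in \cite{BG,BGL} recover the base
curve, and Baraglia \cite{Ba} determined automorphism groups in the case without
poles. In our situation neither the punctured base curve nor the rank is an
invariant, and there is usually no $\C^*$-action. The object to be recovered is
the surface containing the spectral curves. Hurtubise \cite{Hu} showed how such
a surface arises from the symplectic form. The main point of this paper is to
recover it without that form.

We do not settle the converse for spectral curves that are reducible, of genus
at most two, trigonal, or plane quintics. We make no claim about metrics.

\section{Outline of the Paper}

\subsection{Notation}
The ground field is $\C$. Let $P\subset\PP^1$ be a finite set containing
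$\infty$. Put $z_p=z-p$ for finite $p$ and $z_\infty=1/z$. A \emph{polar type}
$x=(p,e,q)$ consists of $p\in P$, a root $t$ of $t^e=z_p$, and
$q\in\C[t^{-1}]$. We take $q$ up to the substitutions $t\mapsto\epsilon t$ with
$\epsilon^e=1$, and require that no non-trivial substitution fixes it.

\begin{defn}
A \emph{parabolic Higgs bundle} is an algebraic Higgs bundle $(\E,\theta)$ on
$\PP^1\setminus P$ with a decomposition $\E\otimes\C((z_p))=\bigoplus\E_x$ over
polar types at each $p\in P$, such that:
\begin{itemize}
\item $\E_x$ is a $\C((t))$-vector space with a decreasing left-continuous
filtration by lattices $\E_x^s$, $s\in\R$, and $t\E_x^s=\E_x^{s+1}$;
\item on $\E_x$ one has $\theta=(q(t)+c)\,dt/t$, where $c$ is $\C((t))$-linear,
preserves the filtration, and is nilpotent on each graded piece $\gr_x^s$.
\end{itemize}
Its degree is $\deg\E^0+\sum_x\sum_{0\le s<1}s\dim\gr^s_x$, where $\E^0$ is the
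extension to $\PP^1$ given by the $\E_x^0$. It is \emph{stable} if its degree is
zero and every proper non-zero $\theta$-invariant subbundle has negative degree.
\end{defn}

These are the usual good filtered Higgs bundles, with the weights reindexed at
ramified types. Apparent singularities (type $q=0$, weight $0$, and $c=0$ on the
graded piece) may be added or dropped at will. A \emph{datum} $\dd$ prescribes
the Jordan type of $c$ on every $\gr_x^s$. Let $\Mod(\dd)$ be the moduli space of
stable objects with datum $\dd$; in families, the cokernels of the powers of $c$
on the graded pieces are required to be locally free. We call $\dd$
\emph{integral} if some point of $\Mod(\dd)$ has irreducible characteristic
polynomial. For such data, a \emph{general} Higgs bundle is one with general
spectral curve, and that curve is understood to be normalized.

The following \emph{elementary operations} give isomorphisms of moduli spaces:
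pull-back by a M\"obius transformation, tensor product with a rank one object of
degree zero, rescaling of $\theta$ by a non-zero constant, and duality. An
isomorphism $\Mod(\dd)\to\Mod(\dd')$ is a \emph{change of weights} if it leaves
the general Higgs bundle unchanged outside a fixed finite subset of $\PP^1$, so
that it alters only the filtrations.

\begin{assn}\label{cond}
The general spectral curve has genus $g\ge3$ and Clifford index different from
$1$. Equivalently, $g\geq 3$ and the curve is either hyperelliptic, or neither
trigonal nor a plane quintic.
\end{assn}

\subsection{Results}

\begin{thm}\label{thmA}
For every datum $\dd$ with $\dim\Mod(\dd)>0$ there are a datum $\widehat\dd$ and
an isomorphism $\Nahm:\Mod(\dd)\to\Mod(\widehat\dd)$ with
$\Nahm\circ\Nahm=(-1)^*$. On the moduli spaces considered in \cite{AS} it is the
transform defined there.
\end{thm}

\begin{thm}\label{thmB}
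Let $\dd$ and $\dd'$ be integral data, and let $\dd$ satisfy
Condition~\ref{cond}. Then every isomorphism of algebraic varieties
$f:\Mod(\dd)\to\Mod(\dd')$ is a composition of Nahm transforms and elementary
operations, followed by a change of weights.
\end{thm}

\begin{cor}\label{cor}
The conclusion of Theorem~\ref{thmB} holds for integral data $\dd,\dd'$ whenever
$\dd$ has rank $r\ge 2$, $r\ne3$, and $\dim\Mod(\dd)>4r-4$.
\end{cor}

No genericity of the weights or of the polar parts is assumed.

Sections \ref{sec:basic} and \ref{sec:corr} identify $\Mod(\dd)$ with a moduli
space of sheaves on a blown-up plane. Theorem~\ref{thmA} follows in
Section~\ref{sec:nahm}. Section~\ref{sec:darboux} shows that every
area-preserving birational change of coordinates is realized by our operations.
In Section~\ref{sec:family} we recover the family of spectral curves from the
variety $\Mod(\dd)$. Section~\ref{sec:surface}, the core of the paper, recovers
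the surface from this family. Theorem~\ref{thmB} is proved in
Section~\ref{sec:moduli}, and Corollary~\ref{cor} in Section~\ref{sec:ex}.

\section{Basic Material}\label{sec:basic}

Let $\omega=dz\wedge d\zeta$. A \emph{Darboux pair} is a pair of generators
$(z',\zeta')$ of the field $\C(z,\zeta)$ with $dz'\wedge d\zeta'=\omega$. A
\emph{model} is a smooth projective surface $Z$ with this function field on
which $\omega$ has no zeros. On any model we write $D$ for the polar divisor of
$\omega$, and we put $S=Z\setminus D$.

Blowing up a point of multiplicity $m\ge1$ on $D$ gives a model, and the
exceptional curve has multiplicity $m-1$ in the new polar divisor. Contracting a
$(-1)$-curve also gives a model. Any two models are dominated by a third
\cite[\S2]{Ra1}. A \emph{tower} is a sequence of blow-ups at smooth points of
$D$. These blow-ups create no singular points of $D$. Hence every morphism of
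models is obtained by first blowing up singular points of $D$, which include all
points of multiple components, and then forming a tower.

A model $Y$ is \emph{polar} for $(z,\zeta)$ if $z:Y\to\PP^1$ is a morphism, $Y$
coincides with $(\PP^1\setminus P)\times\PP^1$ over $\PP^1\setminus P$, and the
fibres over $P$ lie in $D$. One obtains such a model from $\PP^1\times\PP^1$ by
blowing up $(p,\infty)$ and contracting $\{z=p\}$ for each finite $p\in P$. By
the preceding paragraph, every model is dominated by a tower over a polar model,
for $P$ large enough. Since $Y\setminus D=(\PP^1\setminus P)\times\Af^1$, the
components of $D$ generate $\Pic Y$.

\begin{lem}\label{lem:types}
At a smooth point of $D$ on a polar model there are analytic coordinates $(t,c)$
and a polar type $(p,e,q)$ with
\[ D=\{t=0\},\qquad z_p=t^e,\qquad \zeta\,dz=(q(t)+c)\,dt/t. \]
Distinct points have distinct types. Every type occurs after blowing up singular
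points of $D$ over $P$.
\end{lem}

\begin{proof}
Near the point, the fibre of $z$ is a multiple $eD$, which gives $t$. Write
$\zeta\,dz=F\,dt/t$. As $dF\wedge dt/t=-\omega$ has a simple pole and no zeros,
$F=q(t)+c$ with $(t,c)$ a coordinate system. Off $D$ the pair $(z,\zeta)$
separates points. So no substitution fixes $q$, and different points have
different types.

Given a type, consider the arc $z_p=t^e$, $\zeta\,dz=q(t)\,dt/t$. Blowing up a
singular point of $D$ on the arc lowers its intersection number with $D$ and
keeps it positive. So the arc eventually passes through a smooth point, of some
type $(p,e',q')$. Then $e'\mid e$ and $q$ is a polynomial in $t^{-e/e'}$. This
forces $e=e'$, and the two types agree.
\end{proof}

A \emph{parabolic sheaf} on a model $Y$ is a decreasing left-continuous family
$\cP_s$, $s\in\R$, of pure one-dimensional sheaves with $\cP_{s+1}=\cP_s(-D)$,
whose support meets $D$ in finitely many smooth points. Given a real divisor
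$B_0$ on $Y$, its degree is
\[ \chi(\cP_0)+B_0\cdot c_1(\cP_0)+\sum_x\sum_{0\le s<1}s\dim\gr_x^s . \]
It is stable if this number is zero and is negative for all proper non-zero
saturated subsheaves.

On a polar model we take $B_0=-z^*(\infty)$. By Lemma~\ref{lem:types}, parabolic
sheaves are then the same as parabolic Higgs bundles, with the same degree. The
restriction to $Y\setminus D$ is the eigensheaf of $\theta$, and $\E_x^s$ is the
completion of $\cP_s$ at $x$.

\section{Spectral Correspondence}\label{sec:corr}

Let $\rho:Z\to Y$ be a tower over any model. Let $E_1,E_2,\dots$ be the total
transforms of its exceptional curves, in the order of blowing up. Choose real
numbers $\alpha_i$ and put
\[ B=\rho^*B_0+\sum\alpha_iE_i,\qquad \chi_B(M)=\chi(M)+B\cdot c_1(M). \]
A sheaf $M$ on $S$ with complete one-dimensional support is \emph{$B$-stable} if
$\chi_B(M)=0$ and $\chi_B<0$ on its proper non-zero subsheaves. Semistability is
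defined with $\le$.

Correspondences of the following kind are found in \cite{KS,Sz3,DDP,LL,Ra2}. We
need one that allows equal weights and any ordering of them. The use of the
McKay correspondence for parabolic Higgs bundles goes back to \cite{Gr}.

\begin{prop}\label{prop:corr}
For $x\in D$ and $s\in\R$, let $j_1<\dots<j_{n(x,s)}$ be the indices $j$ with
$E_j$ over $x$ and $\alpha_j\equiv s$ modulo $\ZZ$. The formula
\[ \cP_s=\rho_*\Bigl(M\bigl(\textstyle\sum\fl{\alpha_i-s}E_i\bigr)\Bigr) \]
gives a bijection from $B$-stable sheaves with $\rho_*c_1(M)\ne0$ to stable
parabolic sheaves with $c^{n(x,s)}=0$ on each $\gr^s_x$. Moreover
\[ E_{j_k}\cdot c_1(M)=\dim\bigl(c^{k-1}\gr_x^s/c^k\gr_x^s\bigr), \]
and the bijection extends to flat families with these numbers fixed.
\end{prop}

\begin{proof}
After twisting $M$ we may assume $0\le\alpha_i<1$.

\emph{The equivalence.} Work near $x$, with local parameters $t,c$ and curves
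$E_1,\dots,E_l$ over $x$. On $S$, let $u_i$ be the section cutting out $E_i$ and
let $w_i=c/u_i$, so that $\prod u_i=t$. Then $S$ is covered by the charts
\[ \{w_i\ne0\text{ for }i<j,\ u_i\ne0\text{ for }i>j\},
\quad\text{with coordinates }(t/c^{j-1},\,c^j/t). \]
This is the quotient of $\{u_1w_1=\dots=u_lw_l\}$ by the $(l-1)$-dimensional
torus, for a generic character.

List the indices as $i_1,\dots,i_l$ by increasing weight, breaking ties by
increasing index. For this cyclic order, the quotient is a moduli space of
stable $\mu_l$-constellations on $\C^2_{u,w}$, where $t=u^l$ and $c=uw$. Its
tautological bundles are $L_k=\OO(-E_{i_1}-\dots-E_{i_k})$. For a generic
stability parameter, $M\mapsto\bigoplus_{0\le k<l} R\rho_*(M\otimes L_k)$ is a
derived equivalence onto $\mu_l$-equivariant sheaves, linear over the ring of
invariants \cite{BKR}, \cite[\S6]{VdB}.

Attach these orbifold charts to $Y\setminus D$. The local equivalences are the
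identity off $D$, so they glue to an equivalence $\Phi$ from $S$ to the
resulting orbifold. A sheaf $G$ on the orbifold has components $G_k$ near $x$,
with maps $u:G_k\to G_{k-1}$ and $w:G_{k-1}\to G_k$. For a sheaf $M$, the complex
$\Phi M$ has cohomology $\Phi^0M$ and $\Phi^1M$ only, and the latter has finite
length. Consequently, if $\Phi(K)$ is a sheaf, then $K$ has cohomology in
degrees $-1$ and $0$ only, $\Phi^0H^{-1}K=0$, and
\begin{equation}\label{eq:tilt}
0\to\Phi^1H^{-1}K\to\Phi(K)\to\Phi^0H^0K\to0
\end{equation}
is exact. In particular a simple sheaf on the orbifold is $\Phi(Q)$ or
$\Phi(Q[1])$ for a sheaf $Q$.

\emph{Degrees.} Transport $\chi_B$ to the orbifold and call it the degree.
Ordinary points have degree $1$. For $M$ supported over $x$ we have
$\chi_B(M)=\sum\varepsilon_k\chi(M\otimes L_k)$, where
\[ \varepsilon_k=\alpha_{i_{k+1}}-\alpha_{i_k}\ge0\quad(0<k<l),\qquad
\varepsilon_0=1-\alpha_{i_l}+\alpha_{i_1}>0. \]
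So the $k$-th simple sheaf $S_k$ at the origin has degree $\varepsilon_k$. If
$\varepsilon_k=0$, then $c_1(\Phi^{-1}S_k)=E_{i_k}-E_{i_{k+1}}$ is effective, so
$\Phi^{-1}S_k$ is a sheaf $Q$. Then
$\Hom(\Phi^1M,S_k)=\Hom(M,Q[-1])=0$. Therefore
\begin{equation}\label{eq:pos}
\deg\Phi^1M>0\quad\text{whenever}\quad\Phi^1M\ne0 .
\end{equation}

Call a one-dimensional $G$ stable if it has degree zero and all its proper
non-zero subsheaves have negative degree. A sheaf of degree zero is stable
exactly when it is pure, has no quotient $S_k$ with $\varepsilon_k=0$, and
satisfies the inequality for saturated subsheaves. A pure $G$ is a parabolic
sheaf, of the same degree, with a flag $(V_k)$ in each $\gr_x^s$ such that
$cV_{k-1}\subset V_k$. The absence of the quotients $S_k$ means
$V_k=V_{k+1}+cV_{k-1}$. By descending induction this means $V_k=cV_{k-1}$. So
stable sheaves $G$ are exactly the parabolic sheaves of the statement.

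\emph{Stability.} Let $M$ be $B$-stable. If $\Phi^1M$ had a simple quotient,
that quotient would be $\Phi(Q[1])$ for a sheaf $Q$ with a non-zero map
$M\to Q$. The image $I$ has $\Phi^0I=0$, so $\chi_B(I)<0$ by \eqref{eq:pos}.
This is impossible for a quotient of $M$. Hence $G=\Phi M$ is a sheaf. A
subsheaf of $G$ is $\Phi M'$ for a sheaf $M'$ mapping to $M$, with kernel $N$
satisfying $\Phi^0N=0$. Both $N$ and the image have $\chi_B\le0$, and both values
vanish only if $M'$ is $0$ or $M$. So $G$ is stable.

Conversely, let $G$ be stable. By purity and \eqref{eq:tilt}, $G=\Phi M$ for a
sheaf $M$. For $M'\subset M$ we have $\Phi^0M'\subset G$ and
$\chi_B(M')=\deg\Phi^0M'-\deg\Phi^1M'$. By \eqref{eq:pos} this is negative unless
$M'$ is $0$ or $M$.

The length of $G_{k-1}/G_k$ is $E_{i_k}\cdot c_1(M)$, which gives the numerical
formula. Finally, $\Phi$ and its inverse commute with base change, and a complex
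whose derived fibres are sheaves is a flat sheaf.
\end{proof}

\begin{defn}
A \emph{presentation} of $\dd$ is a tower over a polar model, with weights
$\alpha_i$ and a class $\beta\in\Pic Z$, for which Proposition~\ref{prop:corr}
identifies $\Mod(\dd)$ with the space of $B$-stable sheaves with $c_1=\beta$.
\end{defn}

Every datum with $\Mod(\dd)\neq\emptyset$ has a presentation. Indeed,
$\rho_*\beta$ is determined by its intersections with the components of $D$. The
pairs $(\alpha_i,\beta\cdot E_i)$ over a point may be arranged in any order in
which the multiplicities $\beta\cdot E_i$ of congruent weights do not increase.
A presentation persists under further blow-ups, once $P$ is suitably enlarged.

The space $\Mod(\dd)$ is smooth and symplectic \cite[\S3]{Ra1}, of pure dimension
$\beta^2+2$. It is open in the projective moduli space of $B$-semistable sheaves
on $Z$ \cite[\S4]{Yo}. For this one may take $B$ rational, since only finitely
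many linear inequalities are involved.

\section{Algebraic Nahm Transform}\label{sec:nahm}

Call a presentation \emph{normalized} if, for each finite $p\in P$, the point of
type $(p,1,0)$ is blown up and the first weight there is $0$. The first
exceptional curve there is the line $\{z=p\}$, so $\Af^2\subset S$. Such
presentations exist, because multiplicity zero is allowed.

After further blow-ups $Z$ dominates $\PP^1\times\PP^1$. Then $Z$ is a tower
over a model $Z^{int}$, obtained from $\PP^1\times\PP^1$ by blowing up singular
points of $D$. Let $E^+$ be the sum of the lines $\{z=p\}$ in $Z^{int}$ for which
$(p,\infty)$ was blown up. Define $\widehat E^+$ likewise with the lines
$\{\zeta=\xi\}$. Contracting $E^+$ or $\widehat E^+$ gives
\[ Y\xleftarrow{\ \eta\ }Z^{int}\xrightarrow{\ \widehat\eta\ }\widehat Y, \]
where $Y$ is polar for $(z,\zeta)$ and $\widehat Y$ is polar for $(\zeta,-z)$.
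This is the diagram of \cite{AS}.

\begin{proof}[Proof of Theorem \ref{thmA}]
On $S$ we have $\zeta^*(\infty)-z^*(\infty)=\sum n_iE_i$, where the $E_i$ belong
to the tower $Z\to Z^{int}$. In the tower $Z\to\widehat Y$, give these curves the
weights $\alpha_i+n_i$ and give the lines $\{\zeta=\xi\}$ the weight $0$. The two
towers then define the same divisor $B$ on $S$, hence the same stable sheaves.
As $\beta^2\ge0$, the class $\beta$ is not contracted in $\widehat Y$. So we have
a normalized presentation of a datum $\widehat\dd$. Let $\Nahm$ be the
isomorphism that is the identity on the sheaves $M$.

Let $\cP^{int}_\bullet$ be the stable parabolic sheaf on $Z^{int}$ attached to
$M$, with $B_0=-z^*(\infty)$. By the projection formula, the Higgs bundle and its
transform are
\begin{equation}\label{eq:nahm}
\begin{aligned}
\cP_s&=\eta_*\,\cP_s^{int}\bigl(\fl{-s}E^+\bigr),\\
\widehat\cP_s&=\widehat\eta_*\,\cP^{int}_s\bigl(\fl{-s}\widehat E^+
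+\zeta^*(\infty)-z^*(\infty)\bigr).
\end{aligned}
\end{equation}
The first equation determines the stable object $\cP^{int}_\bullet$. Indeed, two
solutions come from stable sheaves on a common tower over $Z^{int}$, and these
are isomorphic by Proposition~\ref{prop:corr} applied over $Y$. So $\Nahm$ does
not depend on the normalized presentation.

Applying $\Nahm$ twice restores the weights and replaces $(z,\zeta)$ by
$(-z,-\zeta)$. Hence $\Nahm\circ\Nahm=(-1)^*$, with $\theta$ viewed as a
$1$-form. In the admissible semisimple case, the first equation of
\eqref{eq:nahm} is solved by the proper transform and deletion along $E^+$ of
\cite{AS}. The second is then their addition along $\widehat E^+$ and
push-forward, with the same twist.
\end{proof}

\section{Changes of Darboux Pair}\label{sec:darboux}

The next proposition is an analogue for $dz\wedge d\zeta$ of Blanc's theorem on
the logarithmic area form \cite{Bl}. Rains \cite{Ra2} interprets changes of
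ruling as integral transforms.

\begin{prop}\label{prop:gen}
Any two Darboux pairs are linked by a sequence of the moves
\[ (z,\zeta)\mapsto(\zeta,-z),\qquad(z,\zeta)\mapsto(z,\zeta+F(z)),\qquad
(z,\zeta)\mapsto(\gamma(z),\zeta/\gamma'(z)), \]
where $F$ is rational and $\gamma$ is a M\"obius transformation.
\end{prop}

\begin{proof}
A \emph{ruling} is a morphism $x$ from a model to $\PP^1$ with general fibre
$\PP^1$, taken up to M\"obius transformations. Two rulings are \emph{adjacent} if
they generate the function field. They then make $\PP^1\times\PP^1$ a model, on
which $D$ has bidegree $(2,2)$.

\emph{Step 1: any two rulings are joined by a chain of adjacent ones.} This is
Noether's argument. Let $F$ and $N$ be general fibres of two rulings on a common
model, with $r=F\cdot N\ge2$. In a reducible fibre the $(-1)$-curves have total
multiplicity at least $2$. So we can contract $F$-vertical curves down to a
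Hirzebruch surface $\mathbf F_n$ in such a way that the image $\bar N$ has
multiplicities $m_i\le r/2$. Write $\bar N\equiv-\frac r2K+bF$. Then
\[ \sum m_i^2=2r^2+2rb,\qquad\sum m_i=4r+2b-2, \]
whence $b<0$. The minimal section meets $\bar N$ in $m_0=\frac r2(2-n)+b\ge0$
points, so $n\le1$.

If $n=0$, the other ruling has degree $r+b<r$ on $N$. Let $n=1$. If all
$m_i\le m_0$, the two equations give $(r-2m_0)(r+m_0)\le0$, which is false. So
there is a centre on $\mathbf F_1$ with $m_1>m_0$, necessarily off the minimal
section. The lines through it form an adjacent ruling of degree $r+m_0-m_1<r$ on
$N$. We conclude by induction.

\emph{Step 2: normal forms.} Since $\omega$ is exact, its residue along a simple
component of $D$ is exact, say $dc$. It has no zeros, so $c$ identifies the
normalized component with $\PP^1$. Exactness also shows that $D$ has no nodes.
The horizontal part of $D$ for a ruling is (I) twice a section, (II) two
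sections, or (III) an irreducible bisection. In suitable coordinates, $\omega$ is
respectively
\[ dx\wedge dy,\qquad dx\wedge dy/y,\qquad dx\wedge dy/(y^2-x). \]
In type II take $x=c$ on a section. In type III the covering involution changes
the sign of $dc$, so after an affine change of $c$ we may take $x=c^2$. Then $y$
is any fibre coordinate equal to $c$ on the bisection.

Rulings of type I are the first members of Darboux pairs. Let $\sim$ be the
equivalence relation on them generated by $z\sim\zeta$ for Darboux pairs
$(z,\zeta)$. Pairs with the same first ruling differ by the last two moves. So it
suffices to show that there is only one class. By Step 1, it is enough to assign
a class to every ruling so that adjacent rulings receive the same one.

\emph{Step 3.} Consider a neighbour of a type I ruling. On $\PP^1\times\PP^1$,
either $D$ is twice a $(1,1)$-curve, or it consists of a double fibre of the
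neighbour and two fibres of the given ruling. So the neighbour has type I or II.
If it has type I, then in suitable coordinates $\omega=dx\wedge dy$ or
$\omega=\kappa\,dx\wedge dy/(x-y)^2$. In the first case $x\sim y$. In the second,
$x\sim\kappa/(x-y)\sim y$.

The type I neighbours of a type II ruling in normal form are the rulings $R(x)y$
with $R$ rational. Since $(y,(s-x)/y)$ is a Darboux pair for each $s\in\C$, they
are all equivalent. This defines the class in type II.

If two type II rulings are adjacent, then $D$ consists of two tangent
$(1,1)$-curves, or of a $(1,1)$-curve and two fibres through one point. In the
first case take the pencil of $(1,1)$-curves with the same tangent at the point
of contact. In the second take those through the triple point and another point
of the $(1,1)$-curve. Either pencil is a common neighbour of type I.

A type III ruling in normal form has the type II neighbour $y$. Any other type II
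neighbour has degree one on the bisection, so it has a coordinate $y'$ equal to
$c$ there. Thus $y'=(ay+bx)/(by+a)$ with $a,b\in\C(x)$. These substitutions form
the group $\C(c)^*/\C(x)^*$, which is generated by the elements $c-s$. For such a
generator $y'=(x-sy)/(y-s)$ is adjacent to $y$. So all type II neighbours have
the same class, which defines the class in type III.

Finally, if two type III rulings are adjacent, then $D$ is an irreducible
rational $(2,2)$-curve. The $(1,1)$-curves through its singular point and a
general point of it form a common neighbour of type II.
\end{proof}

\begin{cor}\label{cor:transport}
Take a presentation of $\dd$ on $Z$, with $\dim\Mod(\dd)>0$, and any Darboux
pair. There is a presentation of a datum $\dd'$ for this pair, on a blow-up of
$Z$, with the same stable sheaves. The resulting isomorphism
$\Mod(\dd)\to\Mod(\dd')$ is composed of Nahm transforms, M\"obius
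transformations and rank one twists.
\end{cor}

\begin{proof}
After enlarging $P$, the last two moves are a rank one twist and a M\"obius
transformation. For the first move, blow up the points of type $(p,1,0)$ if
necessary. Tensoring with a rank one object with zero Higgs field and weights
$b_p$, $\sum b_p=0$, adds $\sum b_p\,z^*(p)$ to $B$ and does not change
$\chi_B$. A suitable choice of the $b_p$ normalizes the presentation. The move is
then $\Nahm$.
\end{proof}

\section{The Family of Spectral Curves}\label{sec:family}

Let $\dd$ be integral, with $\dim\Mod(\dd)=\beta^2+2=2g\ge6$. Choose a
presentation in which the multiplicities $\beta\cdot E_i$ over each point do not
increase.

\begin{lem}
The system $|\beta|$ has no base points and has dimension $g$.
\end{lem}

\begin{proof}
The complete vertical curves in $S$ are the $E_i-E_{i+1}$ for consecutive
blow-ups over one point, and $\beta$ is non-negative on them. By integrality,
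$\beta=C+N$ with $C\subset S$ irreducible and $N\subset S$ effective and
vertical. If $\beta\cdot C<0$, then $C^2=-2$ and $C\cdot N\le1$, which gives
$\beta^2<0$. So $\beta$ is nef, and it is trivial on $D$.

By Harbourne \cite[Theorem III.1(c),(d)]{Ha}, such a class of positive square has
$h^1=1$, and either it has no base points or its moving part is composed of at
least two members of a genus one pencil. The member $C+N$ excludes the second
case. Riemann--Roch gives the dimension.
\end{proof}

The members disjoint from $D$ form an affine space $A$ of dimension $g$. Let
\[ \pi:\cC\to A,\qquad p:\cC\to S \]
be the universal curve. It is a smooth variety, the general fibres of $p$ are
affine hyperplanes $A_x\subset A$, and $\omega_{\cC/A}=p^*\OO(\beta)$. For a
smooth member $C=C_a$, the form $\omega$ identifies the normal bundle with $K_C$.
This gives an isomorphism
\[ \sigma:T_aA\longrightarrow H^0(C,K_C). \]
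Taking supports defines $h:\Mod(\dd)\to A$, whose fibre over a smooth curve $C$
is $\Pic^d(C)$ for a fixed $d$.

The morphism $Z\to\PP^g$ given by $|\beta|$ restricts to the canonical map of
$C$. So it is birational onto its image, unless $C$ is hyperelliptic. In that
case it has degree two, and its covering involution $\iota$ restricts to the
hyperelliptic involution. As $\iota$ acts trivially on $A$ and by $-1$ on
$H^0(K_C)$, we have $\iota^*\omega=-\omega$.

\begin{lem}\label{lem:mono}
The monodromy representation on $H^1(C,\C)$ is irreducible.
\end{lem}

\begin{proof}
The representation is semisimple by Deligne's theorem. It has no invariants,
because the universal curve over $|\beta|$ is a projective bundle over a rational
surface.

Take the intersection complex of the image of $Z$ in $\PP^g$, with coefficients
in the sign local system in the hyperelliptic case. It is a simple non-constant
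perverse sheaf, and $H^1(C,\C)$ is the generic stalk of its perverse Radon
transform. The Radon transform is an equivalence between perverse sheaves on
$\PP^g$ and on its dual, both taken modulo constant ones \cite{Br}. So there is
at most one non-constant composition factor.
\end{proof}

Related statements are proved in \cite{CG} and, in genus two, in \cite{NR}.

\begin{prop}\label{prop:family}
Let $f:\Mod(\dd)\to\Mod(\dd')$ be an isomorphism, with $\dd'$ integral. Then $f$
induces an isomorphism of varieties $A\to A'$. Over the complement of a subset of
codimension two, there is an isomorphism $\psi:\cC\to\cC'$ covering it. On the
general Jacobian, $f$ induces $\varepsilon\psi_*$ for a sign $\varepsilon$.
\end{prop}

\begin{proof}
The space of $B$-semistable sheaves supported in $S$ is proper over $A$. Consider
a stratum of strictly semistable points, whose distinct stable factors have
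classes $\beta_i$. Its dimension is at most $\sum(\beta_i^2+2)$. Since $\beta_i$
is effective and trivial on $D$, we have $h^1(\beta_i)\ge h^1(\OO_D)=1$. Hence
$\dim|\beta_i|\ge\beta_i^2/2+1$. The general member of $|\beta|$ is integral, so
$\sum\dim|\beta_i|\le g-1$. The stratum thus has dimension at most $2g-2$.

Regular functions on a connected component of $\Mod(\dd)$ therefore extend to the
normalization of its closure, and they form a finite $\C[A]$-module. Exactly one
component dominates $A$. Its ring of functions is $\C[A]$, because its general
fibre is connected. The rings of any other components have smaller dimension.
This gives the isomorphism $A\to A'$.

Now $f$ induces an isomorphism of generic Jacobians. By Lemma~\ref{lem:mono} the
two principal polarizations are proportional, hence equal. The precise Torelli
theorem, over the field $\C(A)$, says that a polarized isomorphism of Jacobians
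is $\pm\psi_*$ for an isomorphism $\psi$ of the curves \cite{Se}. Over the
generic point of any divisor in $A$, both families are regular with nef relative
canonical bundle. They are therefore minimal regular models, and $\psi$ extends.
\end{proof}

\section{Recovering the Surface}\label{sec:surface}

Keep the setting of Proposition~\ref{prop:family} and assume
Condition~\ref{cond}. Identify the two families by $\psi$. Outside codimension
two, $\cC$ then carries two maps $p:\cC\to S$ and $p':\cC\to S'$. We do not yet
know that $A\to A'$ is affine-linear.

\begin{thm}\label{thm:rigid}
There is a birational map $\varphi:S\dashrightarrow S'$ with $p'=\varphi\circ p$.
It multiplies $\omega$ by a constant.
\end{thm}

Let $\F=\ker dp$ and $\F'=\ker dp'$, and write $\omega'=p'^*\omega$. Fix a general
$a\in A$ and put $C=C_a$, $K=K_C$ and $V=T_aA$. We have two isomorphisms
$\sigma,\sigma':V\to H^0(K)$. The map $d\pi$ identifies $\F|_C$ with the kernel
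of $\sigma:V\otimes\OO_C\to K$, and $\F'|_C$ with the kernel of $\sigma'$. We
regard $\C(S)$ and $\C(S')$ as subfields of $\C(\cC)$. Both are algebraically
closed in it.

The first subsection shows that these subfields share a non-constant function.
The second uses the fact that a polynomial without zeros is constant.

\subsection{A common function}

\begin{lem}\label{lem:dich}
Suppose $\F\ne\F'$. Then one of the following holds.
\begin{enumerate}
\item $\F+\F'$ is generically an integrable distribution of corank one.
\item $C$ has Clifford index at least $2$, and there is a subspace
$V_0\subset V$ of codimension $1$ or $2$ on which $\sigma'$ is a constant
multiple of $\sigma$. At a general $x\in C$,
\[ \F\cap\F'=\{v\in V_0:\sigma(v)(x)=0\}. \]
\end{enumerate}
\end{lem}

\begin{proof}
The map $dp'|_\F$ has generic rank $2$ if $\omega'|_\F\ne0$, and generic rank $1$
otherwise. In the second case consider
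\[ T(u_1,u_2,v)=\omega'(u_1,[u_2,v]),\qquad u_1,u_2\in\F,\quad v\in\F'. \]
This is a tensor, because $\omega'$ vanishes on $\F\times\F$ and has kernel
$\F'$. It vanishes exactly when $[\F,\F']\subset\F+\F'$ generically, and then
(1) holds.

\emph{The hyperelliptic case.} The hyperelliptic involution of $\cC$ preserves
$\F$ and $\F'$ and changes the sign of $\omega'$. Equivariantly, both $\F|_C$ and
$\F'|_C$ are pull-backs of $\OO_{\PP^1}(-1)^{\oplus(g-1)}$. The anti-invariant
sections of the pull-back of $\OO_{\PP^1}(j)$ form $H^0(\OO_{\PP^1}(j-g-1))$,
which is zero for $j\le3$. Taking $j=2$ gives $\omega'|_\F=0$. Taking $j=3$ then
gives $T=0$.

From now on the Clifford index is at least $2$. Then $g\ge5$, and every effective
divisor of degree $3$ imposes independent conditions on $H^0(K)$.

\emph{Rank two.} On $C$ there is an exact sequence
\[ \Lambda^2V\otimes H^0(K)\to H^0(\F\otimes K^2)\to H^1(\Lambda^2\F\otimes K)
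\to\Lambda^2V\otimes H^1(K). \]
The cokernel of the first map is the space of cubic generators of the canonical
ideal, which is zero by Petri's theorem. By duality
$\Lambda^2V^*\to H^0(\Lambda^2\F^*)$ is surjective; compare \cite{PR}. So
$\omega'|_\F$ is the restriction of a constant form $\eta\in\Lambda^2V^*$.

As $\omega'^2=0$, we have $\eta^2\wedge\ell=0$ for every $\ell\in V^*$ on the
canonical curve, and hence for every $\ell$. Since $g\ge5$, this gives
$\eta^2=0$. The kernel $V_0$ of $\eta$ thus has codimension $2$. The kernel of
$\omega'|_\F$, which is $\F\cap\F'$, is as described in (2).

It follows that $\sigma'(v)/\sigma(v)$ is one rational function for all
non-zero $v\in V_0$. Its polar divisor imposes at most two conditions on
$H^0(K)$, so it has degree at most $2$. The function is therefore constant.

\emph{Rank one.} We may assume $T\ne0$. If $\sigma'$ vanished on $\F$, then $dp'$
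would map $\F$ to $T_C$. But $\Hom(\F,T_C)$ is dual to the cokernel of
$H^0(K)\otimes H^0(K^2)\to H^0(K^3)$, which is zero by Noether's theorem. So
$\sigma'$ identifies the line bundle $dp'(\F)$ with $K(-R)$, where $R$ is the
divisor of common zeros of the sections
$\sigma'(u)\sigma(v)-\sigma(u)\sigma'(v)$. By symmetry $dp(\F')\cong K(-R)$.

The tensor $T$ vanishes if any argument lies in $\F\cap\F'$. So it gives a
non-zero map $K(-R)^{\otimes3}\to\OO_C$, and $\deg R\ge2g-2$.

Put $J=\sigma'\sigma^{-1}$. There is a function $\mu$ on the scheme $R$ with
$Jv|_R=\mu\,v|_R$ for all $v\in H^0(K)$. For a polynomial $Q$, let $R_1\le R$ be
the zero scheme of $Q(\mu)$ and let $R_2=R-R_1$. Let $s_i$ be the number of
conditions that $R_i$ imposes on $H^0(K)$. The space $Q(J)H^0(K)$ vanishes on
$R_1$, and its restriction to $R$ has dimension $s_2$. Hence $s_1+s_2\le g$.

Suppose both $R_i$ have degree at least $2$. Then $2\le s_i\le g-2$. The bound on
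the Clifford index gives $\deg R_i\le2s_i-2$; this also holds if $R_i$ does not
move, since then $\deg R_i=s_i$. So $\deg R\le2g-4$, which is false. Thus for
every $Q$, either $\deg R_1\le1$ or $\deg R_1\ge\deg R-1$.

Build a polynomial annihilating $\mu$ one linear factor at a time. At some step
$\deg R_1$ jumps by at least $\deg R-2$. The corresponding factor $\mu-\lambda$
vanishes on a subscheme of degree at least $2$, hence of degree at least
$\deg R-1\ge2g-3$. So $J-\lambda$ has rank one. Then (2) holds with
$V_0=\ker(\sigma'-\lambda\sigma)$.
\end{proof}

\begin{prop}\label{prop:common}
The fields $\C(S)$ and $\C(S')$ share a non-constant function.
\end{prop}

\begin{proof}
This is clear if $\F=\F'$. In case (1) of Lemma~\ref{lem:dich}, the algebraic
hypersurfaces $p'^{-1}(p'(A_x))$ are leaves of $\F+\F'$. This foliation therefore
has a rational first integral, which lies in both fields.

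Consider case (2). Take a general point $(a,x)\in\cC$, and let $W\subset A_x$ be
the component through $a$ of the fibre of $(p,p')$. It is tangent to the
distribution $V_0$, and its codimension in $A$ is at most $3$. At a general point
of $\cC_W=\pi^{-1}(W)$, the kernel of $dp$ on $T\cC_W$ lies in $\F\cap\F'$. So the
image of $\cC_W$ in $Z\times Z'$ is a surface.

We claim that this surface is the graph of a birational map. Resolve it so that it
maps to the blow-up of $Z$ at $x$, say with degree $n$. The general curve $C_b$,
$b\in W$, lifts to a curve $\widetilde C$. The normal bundle of $\widetilde C$ is
a subsheaf of $K$ containing the sections $\sigma(T_bW)$. These have at most four
base points, since five would give a $g^2_5$. So $\widetilde C^2\ge2g-6$. The
strict transform of $C_b$ on the blow-up of $Z$ has square $2g-3$. Applying the
Hodge index theorem to its pull-back and to $\widetilde C$ gives
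\[ n(2g-3)(2g-6)\le(2g-3)^2 . \]
As $g\ge5$, we get $n=1$. The same argument applies to $Z'$, which proves the
claim.

So for general $a$ there is a birational map $\varphi_a:S\dashrightarrow S'$ with
$p'=\varphi_a\circ p$ on $\cC_W$. On each $C_b$, the function
$\varphi_a^*\omega/\omega$ equals $\sigma'(v)/\sigma(v)$ for $v\in T_bW$, which is
constant. Since $\dim W\ge2$, infinitely many $C_b$ pass through a general point,
so the function is constant on $S$.

Thus $\varphi_a$ is an isomorphism between suitable models, and it takes $\beta$
to $\beta'$. It induces an isomorphism of polarized surfaces $\bar Z\to\bar Z'$,
where $\bar Z$ is the Stein factorization of $Z\to\PP^g$. All the $\varphi_a$
therefore lie in one coset of the algebraic group
$G=\operatorname{Aut}(\bar Z,\beta)$.

The form $\omega$ has no zeros or poles on $\bar Z$, so $G$ scales it by a
character. A vector field preserving $\omega$ gives a closed holomorphic $1$-form
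on the smooth locus. Its class on $C_a$ is monodromy invariant, hence zero by
Lemma~\ref{lem:mono}. So the form vanishes on every general $C_a$, and is zero.
Thus $\dim G\le1$, and there is a non-constant $G$-invariant rational function on
$\bar Z$. Since $p'(a,x)=\varphi_a(x)$, this function lies in both fields.
\end{proof}

\subsection{Polynomials without zeros}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Suppose $\F\ne\F'$. By Proposition~\ref{prop:common} and L\"uroth's theorem,
$\C(S)\cap\C(S')$ is generated by one function. In this proof we call it $z$. Its
general fibres on both surfaces are irreducible.

\emph{The function $z$ is a ruling of type I on both surfaces.} A general line in
a general fibre $A_x$ of $p$ avoids any given subset of codimension two in $\cC$.
So $p'$ maps it non-constantly to a general fibre of $z$ in $S'$, away from the
base points of $z$. Once the base points are resolved, the general fibre is
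therefore $\PP^1$, with at most one point over the union of the polar divisor and
the base locus. The divisor of $\omega$ has degree $-2$ on the fibre and is
supported at that point. Hence $\omega=dz\wedge d\zeta'$, where $\zeta'$
identifies the general fibre in $S'$ with $\Af^1$. By symmetry
$\omega=dz\wedge d\zeta$ on $S$.

Fix a general value $z_0$, and let $X\subset\cC$ be the hypersurface $z=z_0$. It
is given by an equation $f_a(\zeta)=0$, where $f_a$ is monic of some degree $r$
and affine-linear in $a$. It is smooth, irreducible and finite over $A$. The same
holds for its counterpart in $\cC'$. The two are isomorphic in codimension one,
hence everywhere. So $\zeta'$ is a regular function on $X$ that separates the
points of every fibre of $X\to A$.

For $\zeta_1\ne\zeta_2$, the set $\{a:f_a(\zeta_1)=f_a(\zeta_2)=0\}$ is an affine
space, if it is not empty. On it, $\zeta'(a,\zeta_1)-\zeta'(a,\zeta_2)$ is a
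polynomial without zeros. Therefore
\begin{equation}\label{eq:unit}
\zeta'(a,\zeta_1)-\zeta'(a,\zeta_2)\ \text{ depends only on }(\zeta_1,\zeta_2).
\end{equation}

Near a general $a$, let $x_1,\dots,x_r$ be the points of $X$ over $a$. Their
coordinates $\zeta_i$ and $\zeta_i'$ are functions of $a$. Up to a common sign,
\[ d\zeta_i(v)=\frac{\sigma(v)}{dz}(x_i),\qquad
d\zeta'_i(v)=\frac{\sigma'(v)}{dz}(x_i). \]
The trace of a holomorphic form to $\PP^1$ is zero. So $\sum\zeta_i$ and
$\sum\zeta_i'$ are constant. The assumption $\F\ne\F'$ means that $\zeta$ and
$\zeta'$ are algebraically independent on $X$. We now contradict this.

First suppose that $C$ is hyperelliptic and that $z$ factors through the
hyperelliptic map. Take $x_2$ conjugate to $x_1$. Then $\zeta_1+\zeta_2$ and
$\zeta_1'+\zeta_2'$ are constant. By \eqref{eq:unit}, $\zeta_1'$ depends only on
$\zeta_1$, a contradiction.

In all other cases, Condition~\ref{cond} implies that $r\ge3$ and that any three
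of the $x_i$ impose independent conditions on $H^0(K)$. So
$d\zeta_1,d\zeta_2,d\zeta_3$ are independent. The difference in \eqref{eq:unit} is
then a rational function $H(\zeta_1,\zeta_2)$ with
\[ H(\zeta_1,\zeta_2)+H(\zeta_2,\zeta_3)=H(\zeta_1,\zeta_3). \]
Hence $H=F(\zeta_1)-F(\zeta_2)$ for a rational function $F$. Using symmetry, we
obtain on $X$
\[ \zeta'=F(\zeta)+b(a),\qquad\zeta=\widetilde F(\zeta')+\tilde b(a). \]
Write a dot for the derivative of a function of one variable. Differentiating
gives
\[ \bigl(1-\dot F(\zeta_i)\,\dot{\widetilde F}(\zeta_i')\bigr)\,d\zeta_i
\in\langle db,\,d\tilde b\rangle\qquad(i=1,2,3). \]
The three $d\zeta_i$ are independent, so one coefficient vanishes. As $X$ is
irreducible, $\dot F(\zeta)\,\dot{\widetilde F}(\zeta')=1$ on $X$. Algebraic
independence now forces $\dot F$ to be constant. Summing
$\zeta_i'=F(\zeta_i)+b$ over $i$ shows that $b$ is constant. So $\zeta'$ is a
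function of $\zeta$, again a contradiction.

Therefore $\F=\F'$ and $\C(S)=\C(S')$, which gives $\varphi$. The function
$\mu=\varphi^*\omega/\omega$ satisfies $\sigma'(v)=\mu\,\sigma(v)$ for all $v$. So
multiplication by $\mu$ preserves the finite-dimensional space $H^0(K)$, and $\mu$
is constant on the general $C_a$. It is thus constant.
\end{proof}

\section{Maps between Moduli Spaces}\label{sec:moduli}

It remains to control translations along the Jacobians. The next lemma is a
statement of Franchetta type; compare \cite{Wo}.

\begin{lem}\label{lem:franchetta}
Every rational section $\tau$ of the Picard scheme of $\cC/A$ has the form
$\tau(a)=N|_{C_a}+m\,g^1_2$ with $N\in\Pic Z$ and $m\in\ZZ$. The second term can
be omitted unless $C_a$ is hyperelliptic and the image of $Z$ is the Veronese
surface in $\PP^5$.
\end{lem}

\begin{proof}
Fix a general $a$. A general line through $a$ is a pencil whose base points
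$x_1,\dots,x_{2g-2}$ form a general canonical divisor on $C_a$. The pencil has
sections, so along the line $\tau$ is represented by a line bundle on the blow-up
of $Z$ at the $x_i$. Thus $\tau(a)=N|_{C_a}+\sum n_ix_i$. There are only countably
many choices of $N$ and $(n_i)$. So one choice works on an open set of ordered
canonical divisors.

If $C_a$ is not hyperelliptic, the variety of general ordered canonical divisors
is irreducible, by the uniform position theorem. The relation therefore survives
any transposition. So $(n_i-n_j)(x_i-x_j)\sim0$ for two general points, which gives
$n_i=n_j$. Then $\sum n_ix_i$ is a multiple of $\beta|_{C_a}$. If $C_a$ is
hyperelliptic, moving one conjugate pair shows that its two coefficients agree.
Then the sum is a multiple of $g^1_2$. By countability again, $N$ and $m$ may be
taken independent of $a$.

In the hyperelliptic case the image of $Z$ has minimal degree $g-1$ in $\PP^g$. So
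it is a scroll, possibly a cone, or the Veronese surface. On a scroll, the
preimage of a line of the ruling cuts out $g^1_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Choose presentations as in Section~\ref{sec:family}. After further blow-ups, the
map $\varphi$ of Theorem~\ref{thm:rigid} is an isomorphism $Z\to Z'$, with
$\varphi^*\omega=\lambda\omega$. By Proposition~\ref{prop:family} and
Lemma~\ref{lem:franchetta}, for $L\in\Pic^d(C)$ with $C$ general,
\begin{equation}\label{eq:f}
f(L)=\varphi_*\bigl(L^{\varepsilon}\otimes N\otimes\OO(m\,g^1_2)\bigr).
\end{equation}

We claim that $m=0$ can be arranged. Only the Veronese case needs attention.
There $Z$ maps to $\PP^2$ with degree two, and $C$ is the preimage of a conic. The
class $2g^1_2$ is cut out by lines, so only the parity of $m$ matters. If $d$ is
odd, we use $\iota^*L=L^{-1}(d\,g^1_2)$. Replacing $(\varphi,\varepsilon)$ by
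$(\varphi\circ\iota,-\varepsilon)$ then changes this parity.

Suppose $d$ is even and $m=1$. Let the conic degenerate, in a general pencil, to a
general pair of lines. Their preimages $C_1$ and $C_2$ have the same class and meet
in two points. Whatever the weights, a line bundle on $C_1\cup C_2$ with $\chi_B=0$
is stable if its two degrees are equal. It is strictly semistable if they differ by
$2$.

Take a family $L_t$ whose limit $L_0$ has bidegree $(d/2,d/2)$. A section of the
family of conics extends $g^1_2$ with bidegree $(2,0)$. By \eqref{eq:f}, the family
$f(L_t)$ then has a strictly semistable limit. It also has the stable limit
$f(L_0)$. By semicontinuity there is a non-zero map between the two limits, and it
must be an isomorphism. This contradiction proves the claim.

Now $(\varphi^*z,\lambda^{-1}\varphi^*\zeta)$ is a Darboux pair. Apply
Corollary~\ref{cor:transport} to it, and rescale the Higgs field by $\lambda$. For
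$P$ large, this sends $L$ to a Higgs bundle whose eigensheaf on
$(\PP^1\setminus P)\times\Af^1$ is $\varphi_*L$. If $\varepsilon=-1$, pass next to
the dual bundle with the transposed Higgs field. By duality for the finite map $z$,
its eigensheaf there is $\varphi_*(L^{-1}\otimes\OO(\beta))$.

Every line bundle on $Z'$ is trivial on $(\PP^1\setminus P)\times\Af^1$. By
\eqref{eq:f} with $m=0$, the composition just built and $f$ give the same general
Higgs bundle over $\PP^1\setminus P$. So they differ by a change of weights.
\end{proof}

\begin{rk}
Formula \eqref{eq:f} with $m=0$ describes $f$ by standard operations on sheaves. It
shows that $f$ is affine-linear on the Hitchin base, and that it multiplies the
symplectic form by a constant on the component dominating that base. Neither
property was assumed.
\end{rk}

\section{Examples}\label{sec:ex}

\subsection{A numerical criterion}

\begin{proof}[Proof of Corollary \ref{cor}]
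We have $g>2r-2$. If $r=2$, the spectral curve is hyperelliptic of genus at least
$3$. Let $r\ge4$. Then $g\ge7$, so the curve is not a plane quintic.

Suppose it is trigonal. By the Castelnuovo--Severi inequality, $z$ factors through
the $g^1_3$, which is unique. So the $r$ points of $C_a$ over a general $z_0$ are
partitioned into triples, invariantly under monodromy in $a$. On the other hand, any
two of these points impose independent conditions on $H^0(K)$. Hence every component
of the space of ordered pairs of distinct points that dominates $A$ also dominates
the $(\zeta_1,\zeta_2)$-plane. The fibres over that plane are affine spaces, so there
is only one such component. The monodromy is thus doubly transitive, and $r=3$, a
contradiction.
\end{proof}

For example, take the data of \cite{AS} with $n$ finite poles whose residues are
invertible, and with a regular leading term at infinity. The dimension is
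$(r-1)(nr-2)$. So the corollary applies to all integral data of this kind with
$r\ge2$, $r\ne3$ and $nr>6$.

\subsection{Birational maps}
Theorem~\ref{thm:rigid} fails if the two families are only identified over the
generic point of $A$. Take rank two Higgs bundles with $n\ge6$ simple poles and
non-zero nilpotent residues. Then $A$ is the vector space of quadratic differentials
$Q=\det\theta$ with at most simple poles at these points, and $g=n-3$. Let $u$ be a
non-constant rational function on $A$, homogeneous of degree zero. The map
\[ (\E,\theta)\longmapsto\bigl(\E,\,u(\det\theta)\,\theta\bigr) \]
is a birational automorphism of the moduli space that preserves the Hitchin
fibration. It induces $Q\mapsto u(Q)^2Q$ on $A$, which is not affine-linear. Here the
common function of Proposition~\ref{prop:common} is $z$. The step that breaks down is
\eqref{eq:unit}, because $u$ has zeros and poles.

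\end{document}
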